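\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}

\def\bbN{{\mathbb N}} \def\bbZ{{\mathbb Z}} \def\bbQ{{\mathbb Q}}
\def\bbF{{\mathbb F}} \def\bbP{{\mathbb P}} \def\bbA{{\mathbb A}}
\def\bbD{{\mathbb D}} \def\Gm{{\mathbb G}_m}
\def\Ql{\overline{\mathbb Q}_\ell}
\def\cA{{\mathcal A}} \def\cH{{\mathcal H}} \def\cN{{\mathcal N}}
\def\cF{{\mathcal F}} \def\fS{{\mathfrak S}}
\def\bfc{{\mathbf c}} \def\bfq{{\mathbf q}} \def\bfm{{\mathbf m}}
\def\bfM{{\mathbf M}} \def\bfg{{\mathbf g}} \def\bnu{{\boldsymbol\nu}}
\def\Hom{\mathrm{Hom}} \def\Ext{\mathrm{Ext}} \def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}} \def\IC{\mathrm{IC}} \def\Res{\mathrm{Res}}
\def\Sym{\mathrm{Sym}} \def\ord{\mathrm{ord}} \def\tr{\mathrm{tr}}
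\def\Fr{\mathrm{Fr}}

\begin{document}

\title[Tame quivers and decomposition classes]
{Tame quivers and decomposition classes: a Hall algebra approach to local intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{BD}, Bongartz and Dudek divided each representation space of a tame quiver into finitely many decomposition classes. Whether the closure of a class is a union of classes was left open. In this paper, we prove that it is, over every algebraically closed field. We deduce this by determining the local intersection cohomology of all these closures, and of all orbit closures. It is pure, it vanishes in odd degrees, and it is computed by a bar-invariant basis. This basis comes from a PBW basis indexed by decomposition symbols and irreducible characters of products of symmetric groups. Our construction extends the one used by Xiao--Xu--Zhao \cite{XXZ} for the affine canonical basis.
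\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $Q$ be a connected quiver without oriented cycles. The representations of dimension vector $\nu$ form a vector space $E_\nu$, and their isomorphism classes are the orbits of a product $G_\nu$ of general linear groups.

If $Q$ is of finite type, there are finitely many orbits, and they index a PBW basis of the Hall algebra. Lusztig \cite{L1} constructed a bar-invariant basis from it. He showed that the transition matrix records the local intersection cohomology of the orbit closures, and that this cohomology vanishes in odd degrees. Nilpotent representations of cyclic quivers behave in the same way \cite{L2}.

If $Q$ is of affine type, the orbits come in families. Over an algebraically closed field, every module has the form
\begin{equation}\label{eq:module}
M(\bfc)\oplus M(\lambda^1,y_1)\oplus\dots\oplus M(\lambda^r,y_r).
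\end{equation}
Here $M(\bfc)$ has no homogeneous regular summand, the $y_j\in\bbP^1$ label distinct homogeneous tubes, and the $\lambda^j$ are nonempty partitions. Fixing $\bfc$ and the $\lambda^j$, and letting the $y_j$ move, we obtain a \emph{decomposition class}. Bongartz--Dudek \cite{BD} proved that these classes are smooth and irreducible, and Hubery \cite{Hu} proved that Hall polynomials exist with respect to them. The following question is recorded as open in \cite{Hu}.

\medskip
\emph{Is the closure of a decomposition class a union of decomposition classes?}
\medskip

For square matrices the corresponding classes are the Segre classes, which form a Whitney stratification \cite{Gi}. For the Kronecker quiver, a positive answer over $\mathbb C$ was given by De Ter\'an--Dopico \cite{DD} in the language of matrix pencils. We know of no answer in general. The difficulty is that a class is not homogeneous: already for the Kronecker quiver, the available symmetries move only three of the $y_j$ freely.

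The classes with all $\lambda^j=(1)$ and $\bfc$ aperiodic carry Lusztig's affine canonical basis \cite{L3}. Building on \cite{DDX} and \cite{LXZ}, Xiao--Xu--Zhao \cite{XXZ} constructed this basis algebraically. Their idea is to enlarge the composition algebra until it has a field-independent PBW basis, indexed by modules $M(\bfc)$ and characters of symmetric groups. The characters appear because the degrees of the points $y_j$ over a finite field form the cycle type of the Frobenius permutation. Bar-invariant monomials then give permutation characters, and triangularity produces the canonical basis.

Pointwise purity of Lusztig's sheaves for tame quivers was recently established by Wu--Xiao \cite{WX} and, as reported there, independently by Xu--Zhao. Zhang \cite{Zh} studied canonical bases and purity after adjoining finitely many tubes to the composition algebra. As far as we know, no earlier work treats arbitrary partitions at moving points.

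In this paper, we carry the idea of \cite{XXZ} over to all decomposition classes. From now on $Q$ is of affine type. To include orbits as well, we fix a finite set $D\subset\bbP^1$ of \emph{marked} points containing the labels of the non-homogeneous tubes. We put the summands from marked tubes into $M(\bfc)$ and let the $y_j$ move outside $D$. The smallest $D$ gives the classes of Bongartz--Dudek. Any given orbit is a class when $D$ is large enough.

A \emph{symbol} $\alpha$ consists of $\bfc$ and the multiset $\{\lambda^1,\dots,\lambda^r\}$. Let $X(\alpha)$ be its class, and let $\fS_\alpha\subset\fS_r$ be the group of permutations preserving the list $(\lambda^j)$. For an irreducible character $\chi$ of $\fS_\alpha$, we define a PBW element $N(\alpha,\chi)$ and a bar-invariant element
$$C(\alpha,\chi)=\sum_{(\beta,\psi)}P_{(\beta,\psi),(\alpha,\chi)}(\bfq)\,N(\beta,\psi).$$
The character $\chi$ also gives a local system on a dense open subset of $X(\alpha)$. Let $\IC(\alpha,\chi)$ be its intersection complex on $\overline{X(\alpha)}$, normalized so that the local system lies in degree $0$.

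Our main results are the following two theorems.

\begin{thm}\label{thm:1}
The coefficients $P_{(\beta,\psi),(\alpha,\chi)}$ lie in $\bbN[\bfq]$. They depend neither on the field nor on the position of the marked points. Let $M$ be an $\bbF_q$-point of $X(\beta)$, and let $g\in\fS_\beta$ be the Frobenius permutation of its moving points. Then the stalk $H^j_M=H^j(\IC(\alpha,\chi))_M$ is zero for odd $j$, the Frobenius eigenvalues on $H^{2i}_M$ are $q^i$ times roots of unity, and
$$\sum_iq^{-i}\,\tr(\Fr,H^{2i}_M)\,\bfq^i=\sum_\psi\psi(g)\,P_{(\beta,\psi),(\alpha,\chi)}(\bfq).$$
In particular, $\sum_i\dim H^{2i}_M\,\bfq^i=\sum_\psi\psi(1)P_{(\beta,\psi),(\alpha,\chi)}(\bfq)$ is constant along $X(\beta)$.
\end{thm}

\begin{thm}\label{thm:2}
Over every algebraically closed field, $\overline{X(\alpha)}$ is the union of those classes $X(\beta)$ for which $P_{(\beta,\psi),(\alpha,1)}\neq0$ for some $\psi$.
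\end{thm}

Hence the question above has a positive answer, and the closure order is independent of the field. The order is obtained by a finite recursion from Hall polynomials. We do not give a closed formula for it, and we make no claim about Whitney regularity.

Let us indicate what has to be added to the method of \cite{XXZ}.
\begin{enumerate}
\item We take one symmetric group for each partition that occurs at a moving point. The resulting PBW elements span all functions that depend polynomially on the decomposition data.
\item These functions are far from lying in the composition algebra, so monomials in the Chevalley generators no longer determine the bar involution. We compute it from the coproduct, by a recursion which ends at indecomposable modules. The device of isolating the split extension is borrowed from \cite{Hu}.
\item Near indecomposable modules the problem becomes one about divisors on $\bbP^1$. There, monomials of the kind used in \cite[Section 6]{XXZ} do suffice.
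\end{enumerate}

Section 2 collects facts on affine quivers, and Section 3 introduces the PBW basis. Section 4 recalls what we need about complexes. The monomials are defined in Section 5 and the bar-invariant basis in Section 6. In Section 7 we identify this basis with the intersection complexes. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections 8 and 9.

\section{Representations of affine quivers}

\subsection{Representation spaces}
The field $k$ is finite or algebraically closed. We identify a point of $E_\nu$ with the module it defines. For modules $M',M''$ there is an exact sequence
\begin{equation}\label{eq:std}
\bigoplus_i\Hom_k(M'_i,M''_i)\longrightarrow\bigoplus_{i\to j}\Hom_k(M'_i,M''_j)\longrightarrow\Ext^1(M',M'')\longrightarrow0 .
\end{equation}

Let a connected group $G$ act on a smooth variety $E$. We call a morphism $\phi:Y\to E$ from a smooth variety \emph{versal} if the induced map $G\times Y\to E$ is smooth. For $E=E_\nu$, this means that the tangent space at each $y\in Y$ maps onto $\Ext^1(\phi(y),\phi(y))$.

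\subsection{Tubes}
An indecomposable module is preprojective, regular or preinjective. The preprojective and preinjective ones have no self-extensions. There is a weighted projective line with a tilting bundle $T$ such that $\Hom(T,-)$ identifies its torsion sheaves with the regular $kQ$-modules (see \cite{GL}, \cite{DR}). Thus the tubes are indexed by the closed points of $\bbP^1_k$, and a regular module has a support in $\bbP^1$. At most three tubes have rank greater than one. Their points are rational and are called \emph{exceptional}.

Fix a finite labelled set $D\subset\bbP^1(k)$ containing the exceptional points. The modules with no summand in a tube outside $D$ are denoted by $M(\bfc)$. The set of labels $\bfc$ depends only on $Q$ and $|D|$.

For a closed point $z\notin D$ and a partition $\lambda$, let $M(\lambda,z)$ be the module in the tube $z$ whose indecomposable summands have regular lengths $\lambda_1,\lambda_2,\dots$. Dimensions of $\Hom$ and $\Ext^1$ spaces depend only on the labels, the partitions, the degrees of the points and which points coincide. Over $\bbF_q$, the number of automorphisms of a module is a polynomial in $q$ determined by the same data.

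\subsection{Local charts}\label{sec:charts}
Let $x$ be a closed point whose tube has rank $p$. Choose a rational point $\infty\neq x$ and a coordinate $t$ on $\bbP^1\setminus\{\infty\}$, with $t(x)=0$ if $x$ is rational. Let $U$ be the complement of $\infty$ and of the exceptional points other than $x$. Grade $k[s]$ by $\bbZ/p\bbZ$, with $\deg s=1$, and put $t=s^p$.

Over $U$, coherent sheaves on the weighted projective line are finitely generated graded modules over the localization $k[s]_U$. The summands of $T$ restrict to graded free modules. So $\Hom(T,-)$ gives an exact equivalence
$$\Phi:\left\{\begin{array}{c}\text{finite dimensional graded}\\ k[s]\text{-modules supported in }U\end{array}\right\}\longrightarrow\left\{\begin{array}{c}\text{regular modules}\\ \text{supported in }U\end{array}\right\}.$$
Each $\Phi(V)_i$ is a fixed direct sum of graded components of $V$, and the arrows act by fixed matrices over $k[s]_U$. Therefore $\Phi$ takes algebraic families to algebraic families. It is bijective on $\Ext^1$, since its image is closed under extensions.

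Every indecomposable module in the tube $x$ has the form
$$M=\Phi\bigl(k[s]/(s^ag_0(s^p))\bigr).$$
Here $0\leq a<p$, the generator is placed in a suitable degree, and $g_0$ is a power of the monic equation of $x$. Put $b=\deg g_0$. We identify an effective divisor of degree $b$ on $U$ with a monic polynomial $g$, and set $M_g=\Phi(k[s]/(s^ag(s^p)))$.

\begin{lemma}\label{lem:family}
The family $g\mapsto M_g$ is versal on $\Sym^bU$. The module $M_g$ has at most one indecomposable summand in each tube. At $z\neq x$ its regular length is $\ord_zg$. At $x$ its regular length is $a+p\,\ord_xg$, and its regular top is that of $M$.
\end{lemma}

\begin{proof}
The decomposition is the Chinese remainder theorem. Put $h=s^ag(s^p)$ and $V=k[s]/(h)$. The resolution of $V$ given by $h$ identifies the graded $\Ext^1(V,V)$ with the span of $s^{a+pj}$, $0\leq j<b$. Up to sign, these are the classes obtained by varying the coefficients of $g$.
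\end{proof}

\subsection{Hall polynomials}
Let $g^L_{M',M''}$ be the number of submodules of $L$ isomorphic to $M''$ with quotient isomorphic to $M'$. We use the following form of the existence theorem, which refines \cite{Hu}.

\begin{theorem}[\cite{DR}]\label{thm:hall}
Fix positive integers $d_1,\dots,d_m$ and three data, each consisting of a label $\bfc$ and $m$ possibly empty partitions. There is a polynomial $\varphi$ with the following property. For every finite field $\bbF_q$ and all distinct closed points $z_1,\dots,z_m\notin D$ of degrees $d_1,\dots,d_m$, the three modules $L,M',M''$ defined by the data at these points satisfy $g^L_{M',M''}=\varphi(q)$.
\end{theorem}

The theorem is stated in \cite{DR} for the smallest $D$. A marked homogeneous point is simply one more point of degree one in the list.

\section{The index set and the PBW basis}

\subsection{Decomposition classes}
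Let $\alpha=(\bfc,\{\lambda^1,\dots,\lambda^r\})$ be a symbol of dimension vector $\nu$. If the partition $\lambda$ occurs $m_\lambda$ times, then $\fS_\alpha=\prod_\lambda\fS_{m_\lambda}$.

Over an algebraically closed field, let $\tilde X(\alpha)$ be the set of all $(M,y_1,\dots,y_r)$ such that the $y_j\in\bbP^1\setminus D$ are distinct and $M\in E_\nu$ is isomorphic to the module \eqref{eq:module}. The projection $\pi:\tilde X(\alpha)\to E_\nu$ has image $X(\alpha)$. The group $\fS_\alpha$ acts simply transitively on its nonempty fibres.

\begin{lemma}\label{lem:class}
The set $\tilde X(\alpha)$ is locally closed in $E_\nu\times(\bbP^1)^r$ and irreducible. Its dimension is
$$d_\alpha=\dim G_\nu-\dim\End(M)+r\qquad(M\in X(\alpha)),$$
which does not depend on the field or on the position of $D$.
\end{lemma}

\begin{proof}
The multiplicity of an indecomposable module $N$ as a summand of $M$ is an integer combination of the numbers $\dim\Hom(N',M)$. Here $N'$ runs over $N$, the target of the minimal left almost split map from $N$, and the cokernel of that map.

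Apply this to the summands of \eqref{eq:module}. Locally in $(y_j)$, the modules $N'$ form algebraic families by Section \ref{sec:charts}. So $\tilde X(\alpha)$ is locally a common level set of finitely many upper semicontinuous functions, and it is locally closed.

The part of $\tilde X(\alpha)$ on which all $y_j$ lie in one chart is open. It is the image of $G_\nu$ times an open subset of $\bbA^r$, hence irreducible. These parts cover $\tilde X(\alpha)$, and any two of them meet. Finally, the fibres of the map to $(\bbP^1)^r$ are orbits, which gives the dimension.
\end{proof}

\subsection{Types and generic functions}
We need tuples of modules, because a coproduct remembers which points the two factors have in common. For $\bnu=(\nu_1,\dots,\nu_n)$ put $E_\bnu=\prod_iE_{\nu_i}$, with the action of $\prod_iG_{\nu_i}$. Let $\bfM=(M_1,\dots,M_n)$ be a point of $E_\bnu$ over a finite field, and write
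$$M_i\cong M(\bfc_i)\oplus\bigoplus_{z\notin D}M(\lambda_i(z),z).$$
The \emph{type} of $\bfM$ consists of $(\bfc_1,\dots,\bfc_n)$ and the multiset of all $(\lambda_1(z),\dots,\lambda_n(z);\deg z)$, where $z$ runs over the closed points at which some $\lambda_i(z)$ is nonempty. The set of possible types is finite and independent of the field. Each type occurs over all sufficiently large finite fields.

Let $\cA=\bbQ[\bfq,\bfq^{-1}]$, and let $\cH_\bnu$ be the $\cA$-module of $\cA$-valued functions on the set of types. We call its elements \emph{generic functions}. For $F\in\cH_\bnu$ and $\bfM$ over $\bbF_q$, we write $F(\bfM)$ for the value of $F$ on the type of $\bfM$, specialized at $\bfq=q$.

\subsection{The PBW basis}
Let $n=1$. A closed point of degree $d$ splits over $\bar k$ into $d$ points, which Frobenius permutes cyclically. So a type is the same thing as a symbol $\alpha$ together with a conjugacy class $[g]$ of $\fS_\alpha$. For an irreducible character $\chi$ of $\fS_\alpha$, define $N(\alpha,\chi)\in\cH_\nu$ by
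$$N(\alpha,\chi)(\beta,[g])=\begin{cases}\chi(g)&\text{if }\beta=\alpha,\\0&\text{otherwise.}\end{cases}$$
The irreducible characters of $\fS_\alpha$ are rational. Hence the $N(\alpha,\chi)$ form an $\cA$-basis of $\cH_\nu$, which we call the \emph{PBW basis}.

\subsection{Counting extensions}
Let $\bfM'=(\dots,M',M'',\dots)$ be an $(n+1)$-tuple. For $\xi\in\Ext^1(M',M'')$, let $\bfM_\xi$ be the $n$-tuple obtained by replacing $M',M''$ with the middle term of $\xi$.

\begin{lemma}\label{lem:count}
For types $\sigma$ and $\tau$ there is a polynomial $h^\tau_\sigma\in\bbQ[\bfq]$ such that, whenever $\bfM'$ has type $\sigma$ over $\bbF_q$, exactly $h^\tau_\sigma(q)$ classes $\xi$ give a tuple $\bfM_\xi$ of type $\tau$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_m$ be the unmarked points occurring in $\bfM'$. Describe a possible middle term $L$ by its label $\bfc$, its partitions at $z_1,\dots,z_m$, and the multiset of pairs (partition, degree) at its other points. There are finitely many descriptions, and each one determines the type of the resulting tuple.

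The number of closed points of a given degree outside $D\cup\{z_1,\dots,z_m\}$ is a polynomial in $q$ determined by $\sigma$. So the same is true of the number of isomorphism classes $L$ with a given description.

By Riedtmann's formula, the number of classes $\xi$ with middle term $L$ is
$$g^L_{M',M''}\,\frac{|\Hom(M',M'')|\,|\Aut M'|\,|\Aut M''|}{|\Aut L|}.$$
By Theorem \ref{thm:hall}, this is a rational function of $q$ determined by $\sigma$ and the description. It takes integer values at all large prime powers, so it is a polynomial. Summing over the descriptions proves the lemma.
\end{proof}

\section{Complexes and restriction functors}

In Sections 4--8 the field $k$ is finite. Complexes are bounded mixed complexes of $\Ql$-sheaves, and $\bbD$ is Verdier duality. We use the theory of weights from \cite[Section 5]{BBD}.

\subsection{The trace map}
Let $K(Y)$ be the Grothendieck group of complexes on a $k$-variety $Y$, tensored with $\bbQ$. It is an $\cA$-module, with $\bfq$ acting by the Tate twist $(-1)$. The simple perverse sheaves form a $\bbQ$-basis, and each of them is pure.

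A complex $L$ has a Frobenius trace function $t_L$ on the points of $Y$ over all finite extensions of $k$. This function determines the class $[L]\in K(Y)$, by \cite[Th\'eor\`eme 1.1.2]{La}. We say that a complex $L$ on $E_\bnu$ \emph{has trace} $F\in\cH_\bnu$ if $t_L(\bfM)=F(\bfM)$ at all these points.

Let $\cF$ be a constructible sheaf whose stalks are pure of weight $0$. Choose a smooth dense open subset of the closure of its support on which $\cF$ is lisse. On each component take the intermediate extension, shifted so that $\cF$ stays in degree $0$, and let $\IC(\cF)$ be the direct sum. This complex is pure of weight $0$. It is equivariant if $\cF$ is, and its formation commutes with smooth pullback.

\begin{lemma}\label{lem:versal}
Let $\phi:Y\to E$ be versal, and let $L$ and $\cF$ be equivariant on $E$.
\begin{enumerate}
\item[(a)] If $L$ is pure of weight $0$, then so is $\phi^*L$.
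\item[(b)] $t_{\bbD L}(\phi(y))=q^{\dim Y-\dim E}\,t_{\bbD\phi^*L}(y)$ for $y\in Y(\bbF_q)$.
\item[(c)] $\phi^*\IC(\cF)\cong\IC(\phi^*\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of $L$ along the smooth map $G\times Y\to E$ is also the pullback of $\phi^*L$ along the projection $G\times Y\to Y$. The assertions follow by comparing these two smooth pullbacks.
\end{proof}

\subsection{Restriction functors}
Let $\Gm$ act linearly on $E=E^-\oplus E^0\oplus E^+$, the summands having negative, zero and positive weights. Let $\Res^\pm L$ be the direct image with compact support of $L|_{E^0\oplus E^\pm}$ along the projection to $E^0$.

\begin{theorem}[\cite{Br}]\label{thm:braden}
If $L$ is $\Gm$-equivariant, then $\Res^+\bbD L\cong\bbD\,\Res^-L$. If $L$ is also pure of weight $0$, then so are $\Res^+L$ and $\Res^-L$.
\end{theorem}

Split one entry of $\bnu$ as $\nu'+\nu''$, and let $\bnu'$ be the resulting $(n+1)$-tuple. Let $\Gm$ act by scalars on the summand of dimension vector $\nu''$. Then $E^0=E_{\bnu'}$, and $\Res^\pm$ are Lusztig's restriction functors, up to shift and twist. They preserve equivariance. Put $e=\sum_{i\to j}\nu'_i\nu''_j$. By \eqref{eq:std}, for equivariant $L$ and $\bfM'$ over $\bbF_q$,
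\begin{equation}\label{eq:res}
t_{\Res^+L}(\bfM')=q^{\,e-\dim\Ext^1(M',M'')}\sum_{\xi\in\Ext^1(M',M'')}t_L(\bfM_\xi).
\end{equation}
The same formula holds for $\Res^-$, with the roles of $M'$ and $M''$ exchanged. Lemma \ref{lem:count} now gives the following.

\begin{corollary}\label{cor:res}
There are maps $\Res^\pm:\cH_\bnu\to\cH_{\bnu'}$, independent of $k$ and of the position of $D$, such that $\Res^\pm L$ has trace $\Res^\pm F$ whenever $L$ is equivariant and has trace $F$.
\end{corollary}

\subsection{Sheaves for the PBW basis}\label{sec:sheaves}
The variety $\tilde X(\alpha)$ is defined over $k$, and $\pi$ is quasi-finite. Let $V_\chi$ be a rational representation with character $\chi$, and put
$$\cN(\alpha,\chi)=\Hom_{\fS_\alpha}(V_\chi,\pi_!\Ql),\qquad\IC(\alpha,\chi)=\IC(\cN(\alpha,\chi)).$$
The stalk of $\pi_!\Ql$ at a point of $X(\alpha)$ is the space of functions on an $\fS_\alpha$-torsor. Hence $\cN(\alpha,\chi)$ is an equivariant sheaf with stalks of weight $0$, and it has trace $N(\alpha,\chi)$.

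Over a dense open subset of $X(\alpha)$, the map $\pi$ is an \'etale $\fS_\alpha$-torsor followed by a universal homeomorphism. Since $\tilde X(\alpha)$ is geometrically irreducible, the $\cN(\alpha,\chi)$ restrict there to self-dual local systems which are geometrically irreducible and pairwise non-isomorphic. Consequently $N(\alpha,\chi)\mapsto[\cN(\alpha,\chi)]$ embeds $\cH_\nu$ in $K(E_\nu)$. We regard this embedding as an inclusion.

\section{Monomials for divisors}

\subsection{Types of divisors}
Let $B=\prod_{i=1}^n\Sym^{b_i}\bbP^1$. A point $\bfg=(g_i)$ of $B$ has a multiplicity vector $\bfm(z)=(\ord_zg_i)_i\in\bbN^n$ at each closed point $z$. Its \emph{type} consists of
\begin{itemize}
\item the vectors $\bfm(x)$ for $x\in D$;
\item for each $\bfm\neq0$, the partition $\rho^\bfm$ listing the degrees of the closed points $z\notin D$ with $\bfm(z)=\bfm$.
\end{itemize}
The vectors $\bfm(x)$ and the sizes $|\rho^\bfm|$ form the \emph{shape} of the type, and $r=\sum_\bfm|\rho^\bfm|$ is its \emph{rank}. Generic functions on $B$ are $\cA$-valued functions of the type, as before.

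\subsection{Monomials}
For a type $\mu=((\bfm(x))_x,(\mu^\bfm)_\bfm)$ of rank $r$, consider
$$f_\mu:\prod_{\bfm}\prod_j\Sym^{\mu^\bfm_j}\bbP^1\longrightarrow B,\qquad(h_{\bfm,j})\longmapsto\sum_{x\in D}\bfm(x)\,x+\sum_{\bfm,j}\bfm\,h_{\bfm,j}.$$
This is a finite morphism from a smooth projective variety of dimension $r$. A rational point of a fibre is a way of distributing the multiplicities of the given divisors among the $h_{\bfm,j}$. So the number of such points depends only on the type, and it defines an integer-valued generic function $H_\mu$. We call $H_\mu$ a \emph{monomial}.

\begin{lemma}\label{lem:monomial}
The monomials form an $\cA$-basis of the generic functions on $B$.
\end{lemma}

\begin{proof}
A point in the image of $f_\mu$ has rank at most $r$. If its rank is $r$, then the $h_{\bfm,j}$ are reduced, mutually disjoint and disjoint from $D$. In that case the point has the same shape as $\mu$.

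For a point of this shape, a rational preimage is a choice, for each $\bfm$, of a Frobenius-stable $\mu^\bfm$-tabloid on the geometric points of multiplicity $\bfm$. As in \cite[Section 6.2]{XXZ}, the value of $H_\mu$ is therefore $\prod_\bfm T_{\mu^\bfm}(\rho^\bfm)$, where $T_\lambda$ is the character of the permutation module of $\lambda$.

The $T_\lambda$ are related to the irreducible characters by the unitriangular Kostka matrix, so they form a basis of the class functions. Thus the matrix of values of the monomials is block triangular with respect to the rank, and its diagonal blocks are invertible over $\bbQ$.
\end{proof}

\begin{corollary}\label{cor:divisor}
For every generic function $F$ on $B$ there is a generic function $F^\vee$, independent of $k$ and of the position of $D$, with the following property. If a complex $L$ on an open subset of $B$ has trace $F$, then $\bbD L$ has trace $F^\vee$.
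\end{corollary}

\begin{proof}
Write $F=\sum_\mu a_\mu(\bfq)H_\mu$. Then $[L]$ is the restriction of $\sum_\mu a_\mu(\bfq)[f_{\mu*}\Ql]$. Since $f_\mu$ is proper with smooth source, $\bbD[f_{\mu*}\Ql]=\bfq^{-r}[f_{\mu*}\Ql]$, where $r=r(\mu)$ is the rank. Take $F^\vee=\sum_\mu\bfq^{-r(\mu)}a_\mu(\bfq^{-1})H_\mu$.
\end{proof}

\section{A bar-invariant basis}

\subsection{The generic property of duality}
The following proposition is the main step.

\begin{proposition}\label{prop:duality}
For every $F\in\cH_\bnu$ there is $F^\vee\in\cH_\bnu$, independent of $k$ and of the position of $D$, such that $\bbD L$ has trace $F^\vee$ whenever $L$ is an equivariant complex with trace $F$.
\end{proposition}

\begin{proof}
We may assume that all $\nu_i$ are nonzero. Let $|\nu_i|$ denote the total dimension. We argue by induction on $\sum_i(|\nu_i|-1)$. For fixed $\bnu$, we define $F^\vee(\tau)$ by a second induction on $\sum_i\dim\End(M_i)$, where $\bfM=(M_i)$ has type $\tau$. When evaluating at $\bfM$, we may take the field of definition of $\bfM$ as the base field $k=\bbF_q$.

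(1) \emph{Suppose that some $M_i$ is decomposable over $k$.} Write $M_i=M'\oplus M''$ with nonzero summands, following a rule chosen once for the type $\tau$. The type $\sigma$ of the resulting tuple $\bfM'$ is then determined by $\tau$. Apply \eqref{eq:res} to $\bbD L$, separate the term $\xi=0$, and use Theorem \ref{thm:braden}. This gives
\begin{equation}\label{eq:recursion}
t_{\bbD L}(\bfM)=q^{\dim\Ext^1(M',M'')-e}\;t_{\bbD\Res^-L}(\bfM')-\sum_{\xi\neq0}t_{\bbD L}(\bfM_\xi).
\end{equation}
By Corollary \ref{cor:res} and the first induction, $\bbD\Res^-L$ has trace $(\Res^-F)^\vee$.

The middle term of a non-split extension has a smaller endomorphism algebra than $M'\oplus M''$. So the second induction applies to every $\bfM_\xi$ with $\xi\neq0$. By Lemma \ref{lem:count}, the last sum in \eqref{eq:recursion} is the value at $q$ of $\sum_{\tau'\neq\tau}h^{\tau'}_\sigma F^\vee(\tau')$, and only types already treated occur in it. The right side of \eqref{eq:recursion} is thus the value of a fixed element of $\cA$, which we take as $F^\vee(\tau)$.

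(2) \emph{Suppose that every $M_i$ is indecomposable over $k$.} If $M_i$ is regular, put it into the family of Lemma \ref{lem:family}, with base $\Sym^{b_i}U_i$. Otherwise $M_i$ has no self-extensions, and the one-point family is versal; in this case put $b_i=0$. The product of these families is a versal map $\phi:B^\circ\to E_\bnu$, where $B^\circ$ is open in $B=\prod_i\Sym^{b_i}\bbP^1$. We have $\phi(\bfg_0)\cong\bfM$ for a rational point $\bfg_0$ whose type is determined by $\tau$.

By Lemma \ref{lem:family}, the type of $\phi(\bfg)$ is obtained from the type of $\bfg$ by a rule depending only on $\tau$. The rule makes sense whenever each $g_i$ avoids the exceptional points outside the support of $M_i$. Let $F^\flat$ be the generic function on $B$ obtained by composing $F$ with this rule, and equal to zero on the other types. Then $\phi^*L$ has trace $F^\flat$. By Lemma \ref{lem:versal}(b) and Corollary \ref{cor:divisor},
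$$t_{\bbD L}(\bfM)=q^{\dim B-\dim E_\bnu}\,(F^\flat)^\vee(\bfg_0).$$
This is again the value of a fixed element of $\cA$, and it defines $F^\vee(\tau)$.
\end{proof}

\subsection{The bar involution}
Apply Proposition \ref{prop:duality} to the sheaves $\cN(\alpha,\chi)$. It shows that $\bbD$ preserves $\cH_\nu\subset K(E_\nu)$. So $\bbD$ induces an involution $F\mapsto\overline F$ of $\cH_\nu$, with $\overline{\bfq F}=\bfq^{-1}\overline F$. This involution is independent of $k$ and of the position of $D$, and the proof above computes it from Hall polynomials.

\begin{lemma}\label{lem:triangular}
The element $\bfq^{d_\alpha}\overline{N(\alpha,\chi)}-N(\alpha,\chi)$ is an $\cA$-linear combination of the $N(\beta,\psi)$ with $d_\beta<d_\alpha$.
\end{lemma}

\begin{proof}
The sheaf $\cN(\alpha,\chi)$ is a self-dual local system on a smooth dense open subset of $\overline{X(\alpha)}$. So the element in question vanishes outside a closed set $Z$ of dimension less than $d_\alpha$.

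Suppose that $d_\beta\geq d_\alpha$. Restrict the element to a small dense open subset of $X(\beta)$ that misses $Z$. Only the $N(\beta,\psi)$ survive this restriction, and they remain $\cA$-linearly independent by Section \ref{sec:sheaves}. Hence their coefficients are zero.
\end{proof}

\subsection{Construction of the basis}
We now use the linear algebra method of \cite[7.10]{L1}.

\begin{proposition}\label{prop:C}
For each $(\alpha,\chi)$ there is a unique element
$$C(\alpha,\chi)=N(\alpha,\chi)+\sum_{d_\beta<d_\alpha}P_{(\beta,\psi),(\alpha,\chi)}\,N(\beta,\psi)\in\cH_\nu$$
such that $\bfq^{d_\alpha}\overline{C(\alpha,\chi)}=C(\alpha,\chi)$ and, for $d_\beta<d_\alpha$, every exponent occurring in $P_{(\beta,\psi),(\alpha,\chi)}$ is less than $(d_\alpha-d_\beta)/2$. These elements form an $\cA$-basis of $\cH_\nu$.
\end{proposition}

\begin{proof}
Put $\iota F=\bfq^{d_\alpha}\overline F$. We choose the coefficients by descending induction on $d_\beta$, starting from $C'=N(\alpha,\chi)$.

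Suppose that $C'-\iota C'$ involves only symbols with $d_\beta\leq d$. Let $f$ be its coefficient at $(\beta,\psi)$, where $d_\beta=d$. Since $\iota$ negates $C'-\iota C'$, Lemma \ref{lem:triangular} gives $f=-\bfq^{d_\alpha-d}\bar f$. Hence $f=\bfq^{d_\alpha-d}\bar P-P$ for exactly one $P\in\cA$ with exponents less than $(d_\alpha-d)/2$. Adding $P\,N(\beta,\psi)$ to $C'$ removes this coefficient, and no other admissible choice does. The last assertion follows from unitriangularity.
\end{proof}

With the normalization $\bfq^{-d_\alpha/2}C(\alpha,\chi)$, these elements are fixed by the bar involution. We call them the \emph{bar-invariant basis}.

\section{The bar-invariant basis and intersection complexes}

The argument of this section is a standard use of weights. It does not require pointwise purity. We say that an element of $K(E_\nu)$ has \emph{weights $<w$} if it is a combination of simple perverse sheaves of weights less than $w$.

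\begin{lemma}\label{lem:weights}
The class $[\cN(\alpha,\chi)]-[\IC(\alpha,\chi)]$ has weights $<d_\alpha$.
\end{lemma}

\begin{proof}
Put $d=d_\alpha$ and $L=\cN(\alpha,\chi)[d]$. The complex $L$ lies in perverse degrees $\leq0$ and has weights $\leq d$. Hence ${}^pH^jL$ has weights $\leq d+j$, by \cite[5.4.1]{BBD}. The only contribution of weight $d$ is therefore the top weight quotient $R$ of ${}^pH^0L$. It is geometrically semisimple, by \cite[5.3.5, 5.3.8]{BBD}.

A perverse sheaf with support of dimension less than $d$ has its cohomology sheaves in degrees greater than $-d$. So it receives no nonzero map from $L$, even over $\bar k$. It follows that every geometric summand of $R$ has support $\overline{X(\alpha)}$. Thus $R$ is the intermediate extension of its generic restriction, that is, $R=\IC(\alpha,\chi)[d]$.
\end{proof}

\begin{proposition}\label{prop:IC}
We have $[\IC(\alpha,\chi)]=C(\alpha,\chi)$. In particular, $\IC(\alpha,\chi)$ has trace $C(\alpha,\chi)$.
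\end{proposition}

\begin{proof}
By Lemma \ref{lem:weights}, $\bfq^i[\cN(\beta,\psi)]$ has weights at most $2i+d_\beta$. This is less than $d_\alpha$ for each of the lower terms of $C(\alpha,\chi)$. So $C(\alpha,\chi)-[\IC(\alpha,\chi)]$ has weights $<d_\alpha$. This difference is fixed by $\bfq^{d_\alpha}\bbD$, which sends weight $w$ to weight $2d_\alpha-w$. Hence it is zero.
\end{proof}

\section{Pointwise purity}

We say that a complex $L$ is \emph{pure at} a point $M$ if $H^j(L)_M$ is pure of weight $j$ for every $j$. This property is unaffected by finite extensions of $k$.

\subsection{Regular modules}
We first use a contracting slice, in the manner of Kazhdan--Lusztig \cite{KL}.

\begin{lemma}\label{lem:regular}
The complex $\IC(\alpha,\chi)$ is pure at every regular module $M$.
\end{lemma}

\begin{proof}
After extending $k$, write $M=\bigoplus_a\Phi_a(V_a,s_a^0)$. Here $\Phi_a$ is a chart at a rational point $x_a$ of rank $p_a$, the $x_a$ are distinct, and $s_a^0$ is a nilpotent operator of degree one on the graded space $V_a$. Let $Y$ be the vector space of tuples $(s_a)$ of operators of degree one. The group $G'=\prod_a\Aut(V_a)$ of graded automorphisms acts on $Y$ by conjugation, and $\Gm$ acts by scalars.

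(1) \emph{Passing to $Y$.} Let $Y^\circ\subset Y$ be the open set on which the supports of the $(V_a,s_a)$ lie in the respective charts, are disjoint in $\bbP^1$, and avoid $D\setminus\{x_a\}$ respectively. It contains $s^0=(s_a^0)$. There are no extensions between different tubes. Hence $\phi(s)=\bigoplus_a\Phi_a(V_a,s_a)$ defines a versal map $\phi:Y^\circ\to E_\nu$.

If $M(\bfc)$ has a summand outside the tubes $x_a$, then $\phi^*\cN(\alpha,\chi)=0$. The stalk at $M$ then vanishes by Lemma \ref{lem:versal}(c), and we are done.

Otherwise write $M(\bfc)=\bigoplus_a\Phi_a(W_a)$ with $W_a$ nilpotent. Let $\Lambda$ be a disjoint union of affine lines $\bbA^1_a$, with the origin of $\bbA^1_a$ removed when $x_a\in D$. Let $\tilde X_Y\subset Y\times\Lambda^r$ consist of the points $(s,y_1,\dots,y_r)$ with distinct $y_j$ such that each $(V_a,s_a)$ is the direct sum of $W_a$ and of the modules with partition $\lambda^j$ at $y_j$, for those $j$ with $y_j\in\bbA^1_a$. This set is locally closed, by the argument of Lemma \ref{lem:class}. Define a sheaf $\cN_Y$ on $Y$ from $\tilde X_Y$ and $\chi$ as in Section \ref{sec:sheaves}.

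Scaling $s_a$ by $u$ preserves the isomorphism class of $W_a$ and multiplies the points of $\bbA^1_a$ by $u^{p_a}$. So $\cN_Y$ is $G'\times\Gm$-equivariant.

Over $Y^\circ$ the supports are disjoint, so the index $a$ to which a moving point belongs is locally constant. Therefore the restriction of $\tilde X_Y$ to $Y^\circ$ is the reduced pullback of $\tilde X(\alpha)$, and $\cN_Y|_{Y^\circ}\cong\phi^*\cN(\alpha,\chi)$. By Lemma \ref{lem:versal}(c), it is enough to prove that $\IC(\cN_Y)$ is pure at $s^0$.

(2) \emph{A contracting slice.} Choose a homogeneous Jordan basis for each $s_a^0$. Give the vectors of a Jordan string of length $l$ the weights $1-l,3-l,\dots,l-1$. This defines a cocharacter $w$ of $G'$, for which $s^0$ has weight $2$.

A homogeneous map commuting with $s^0$, from a string of length $l$ to a string of length $l'$, has weight at least $|l-l'|$. So the centralizer of $s^0$ has non-negative weights. By the trace pairing, the cokernel of $[-,s^0]:\mathrm{Lie}\,G'\to Y$ has non-positive weights. Choose a $w$-stable complement $Z$ to the image of this map.

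The action $u\cdot s=u^2\,w(u)^{-1}s\,w(u)$ fixes $s^0$ and has positive weights on $Z$. The inclusion $s^0+Z\to Y$ is versal for $G'$ near $s^0$, and hence everywhere, by contraction. By Lemma \ref{lem:versal}(a), the restriction $L$ of $\IC(\cN_Y)$ to $s^0+Z$ is pure of weight $0$. It is also equivariant for this action of $\Gm$. Its stalk at $s^0$ is $\Res^-L$, which is pure of weight $0$ by Theorem \ref{thm:braden}.
\end{proof}

\subsection{Arbitrary modules}

\begin{proposition}\label{prop:pure}
Every $\IC(\alpha,\chi)$ is pure at every point.
\end{proposition}

\begin{proof}
We use induction on $|\nu|$, and first record a consequence of the statement for a dimension vector $\nu'$.

\smallskip
$(*)$ \emph{A complex $L$ on $E_{\nu'}$ that is pure of weight $0$ and has a generic trace is pure at every point.}
\smallskip

Indeed, ${}^pH^jL$ has weight $j$, so there is no cancellation in $[L]=\sum_j(-1)^j[{}^pH^jL]$. By Propositions \ref{prop:C} and \ref{prop:IC}, the composition factors of ${}^pH^jL$ have the form $\IC(\beta,\psi)[d_\beta](-i)$ with $d_\beta+2i=j$. So $L$ is an iterated extension of complexes $\IC(\beta,\psi)[-2i](-i)$. This proves $(*)$.

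Now let $M\in E_\nu$ and $L=\IC(\alpha,\chi)$. By Lemma \ref{lem:regular}, we may assume that $M$ is not regular.

Suppose that $M$ has a preprojective summand. Write $M=M'\oplus M''$, where $M'$ is an indecomposable preprojective summand of which no summand of $M$ is a proper predecessor. The Auslander--Reiten formula gives $\Ext^1(M',M'')=0$. Let $L''$ be the restriction of $\Res^+L$ to $\{M'\}\times E_{\nu''}$.

Since $\Ext^1(M',M')=0$, the inclusion of this subvariety is versal. So $L''$ is pure of weight $0$, by Theorem \ref{thm:braden} and Lemma \ref{lem:versal}(a). It has a generic trace, by Proposition \ref{prop:IC} and Corollary \ref{cor:res}. By induction and $(*)$, it is pure at $M''$.

The stalk $L''_{M''}$ is the cohomology with compact support of $L$ on the space $\bigoplus_{i\to j}\Hom_k(M'_i,M''_j)\cong\bbA^e$. The first map in \eqref{eq:std} is surjective, so it has a linear section. Thus a vector subgroup of $G_\nu$ acts simply transitively on this space, and the restriction of $L$ to it is constant. We obtain $L''_{M''}\cong L_M[-2e](-e)$. Hence $L$ is pure at $M$.

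If $M$ has a preinjective summand, the dual argument applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
The coefficients $P$ are independent of the field and of the position of $D$, because the bar involution and the numbers $d_\alpha$ are. Write
$$P_{(\beta,\psi),(\alpha,\chi)}=\sum_ip_{\psi,i}\,\bfq^i,\qquad\theta_i=\sum_\psi p_{\psi,i}\,\psi.$$
Over $\bbF_{q^m}$ the module $M$ has type $(\beta,[g^m])$. So Proposition \ref{prop:IC} gives
$$\sum_j(-1)^j\,\tr(\Fr^m,H^j_M)=\sum_iq^{mi}\,\theta_i(g^m)\qquad(m\geq1).$$
As a function of $m$, $\theta_i(g^m)$ is a linear combination of functions $\zeta^m$, with $\zeta$ a root of unity. By Proposition \ref{prop:pure}, the eigenvalues on $H^j_M$ have absolute value $q^{j/2}$.

Distinct exponential functions of $m$ are linearly independent. Hence $H^j_M=0$ for odd $j$, and $\tr(\Fr^m,H^{2i}_M)=q^{mi}\theta_i(g^m)$ for all $m\geq1$. This proves the assertions on eigenvalues and traces. Taking $m$ divisible by the orders of $g$ and of the roots of unity gives $\dim H^{2i}_M=\theta_i(1)$.

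Finally, restrict $H^{2i}(\IC(\alpha,\chi))$ to a small dense open subset of $X(\beta)$. We obtain a local system with class $\sum_\psi p_{\psi,i}[\cN(\beta,\psi)(-i)]$. The local systems in this sum are irreducible and distinct, so the $p_{\psi,i}$ are multiplicities and lie in $\bbN$. They vanish for $i<0$, because $\IC(\alpha,\chi)$ has no cohomology in negative degrees. \qed

\begin{corollary}
Let $M,M'\in E_\nu(\overline{\bbF}_q)$. The local intersection cohomology of the orbit closure of $M$ at $M'$ vanishes in odd degrees. Its Poincar\'e polynomial depends only on the labels and partitions of $M$ and $M'$ and on which of their tubes coincide. It does not depend on the parameters of these tubes.
\end{corollary}

\begin{proof}
Mark all tubes that meet $M$. Then the orbit of $M$ is a class, and Theorem \ref{thm:1} applies.
\end{proof}

\subsection{An example}
Let $Q$ be the Kronecker quiver, $D=\emptyset$ and $\nu=(m,m)$ with $m\geq2$. Let $\alpha$ be the symbol with $\bfc=0$ and the single partition $(1^m)$. Then $\overline{X(\alpha)}$ is the variety of linearly dependent pairs of $m\times m$ matrices, and $d_\alpha=m^2+1$.

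Recording a linear relation between the two matrices gives a small resolution. It is an isomorphism away from the origin, and its fibre over the origin is $\bbP^1$. So $C(\alpha,1)$ takes the value $1+\bfq$ at the origin and the value $1$ on the rest of $\overline{X(\alpha)}$. This element is not among those of the affine canonical basis.

\section{Closures of decomposition classes}

We prove Theorem \ref{thm:2}. Let $\Sigma(\alpha)$ be the set of symbols $\beta$ such that $P_{(\beta,\psi),(\alpha,1)}\neq0$ for some $\psi$. We must show that
\begin{equation}\label{eq:closure}
\overline{X(\alpha)}=\bigcup_{\beta\in\Sigma(\alpha)}X(\beta).
\end{equation}

\subsection{Algebraic closures of finite fields}
Let $j$ be the inclusion of a smooth dense open subset of $\overline{X(\alpha)}$. Then $H^0(\IC(\alpha,1))=j_*\Ql$, which has a nonzero stalk at every point of $\overline{X(\alpha)}$. So $M$ lies in $\overline{X(\alpha)}$ if and only if $\IC(\alpha,1)_M\neq0$.

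For $M\in X(\beta)$, Theorem \ref{thm:1} shows that this stalk has total dimension $\sum_\psi\psi(1)P_{(\beta,\psi),(\alpha,1)}(1)$. The polynomials have non-negative coefficients, so this number is nonzero exactly when $\beta\in\Sigma(\alpha)$. This proves \eqref{eq:closure} over the algebraic closure of any finite field, for every position of $D$.

\subsection{Arbitrary algebraically closed fields}
Let $k$ be algebraically closed. For fixed $\nu$, the proof of Lemma \ref{lem:class} defines all the $\tilde X(\beta)$ by rank conditions involving finitely many modules and finitely many charts. Choose a finitely generated subring $A\subset k$ over which these data, the tilting bundle and the points of $D$ are defined.

After inverting an element of $A$, we may assume that at each closed point of $\mathrm{Spec}\,A$ the marked points remain distinct, the bundle remains tilting with the same quiver, and the modules keep their labels. The rank conditions and Chevalley's theorem then give constructible sets $X(\beta)_A\subset E_{\nu,A}$. Their geometric fibres at the closed points, and their fibres at the point $\mathrm{Spec}\,k$, are the corresponding classes.

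After inverting another element, taking the closure of $X(\alpha)_A$ commutes with passing to fibres (see \cite[9.5.3]{EGA}). The points of $\mathrm{Spec}\,A$ over which \eqref{eq:closure} holds then form a constructible set. This set contains every closed point, because the residue fields at closed points are finite and $\Sigma(\alpha)$ is independent of the field. Hence it contains the generic point, and \eqref{eq:closure} holds over $k$. \qed

\end{document}
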